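\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\F}{{\cal F}}
\newcommand{\V}{{\cal V}}
\newcommand{\X}{{\cal X}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\nt}{\nabla^{\top}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ein}{Ein}

\title{Geometry of four-dimensional backgrounds\\ with two Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local form of all half-supersymmetric backgrounds of ${\cal N}=2$, $D=4$ supergravity with Fayet--Iliopoulos gauging, for any number of abelian vector multiplets and any prepotential. Nothing is assumed about the causal character or the time-dependence of the Killing spinors. Apart from products of two surfaces of constant curvature, the backgrounds form a single family, given in closed form by algebraic stabilization equations. This completes the classification in the minimal gauged theory as a special case. The time-independence of the second Killing spinor, assumed in earlier work, fails for all backgrounds with superalgebra $su(2|1)$.
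\end{abstract}

\section{Introduction}

Supersymmetric backgrounds supply most of the exactly tractable examples in black hole physics and holography, and it is useful to know when a list of them is complete. The first such list is due to Tod \cite{Tod}. Spinor bilinears \cite{GGHPR} and spinorial geometry \cite{GGP} have since reduced the existence of one Killing spinor to a system of differential equations in many theories. In gauged supergravity these systems are nonlinear, and it is hard to decide which of their solutions admit further Killing spinors.

For minimal gauged ${\cal N}=2$ supergravity in four dimensions, the conditions for one complex Killing spinor were obtained in \cite{CK,CCKM}, and three of them force the geometry to be locally AdS$_4$ \cite{GGS}. The case of two was taken up by Cacciatori, Caldarelli, Klemm, Mansi and Roest \cite{CCKMR}. They settled the null class. In the timelike class they showed that the time-dependence of the second spinor is governed by a constant exponent $G_0$, and for $G_0=0$ they reduced the problem to an ordinary differential equation. The case $G_0\neq0$ remained open. For the theory with abelian vector multiplets and Fayet--Iliopoulos gauging, the timelike class was described in \cite{CKMZ} and the null class, with its half-supersymmetric members, in \cite{KZnull}. The timelike half-supersymmetric backgrounds were studied by Klemm and Zorzan \cite{KZ}, whose solutions again have $G_0=0$ and involve flow equations for the scalars.

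Here we solve the half-supersymmetric problem without these restrictions, in the minimal and the matter-coupled theory at once. Let $\V$ be the symplectic section, $G\neq0$ the vector of gaugings, $W=\langle G,\V\rangle$, and $\F$ the symplectic vector of field strengths. We shall prove that {\it near every point of a dense open set, a half-supersymmetric background belongs to one of the following two classes.}
\begin{itemize}
\item[I.] The scalars are constant, with arbitrary values. Spacetime is the product of a Lorentzian surface of curvature $-4|W|^2$ and a Riemannian surface of curvature $2(|DW|^2-|W|^2)$, with the flux \eqref{prodflux}.
\item[II.] There are a constant real symplectic vector $C$ and real constants $\kappa,q_0$. The scalars and a function $R>0$ depend on a single coordinate $r$, and are fixed by
\begin{equation}
2\im\X=rG+C\,,\qquad \X=R\,\V\,, \label{stab}
\end{equation}
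for a suitable phase of $\V$. With $q=\kappa r-q_0$ and $\Delta=R^4-\ve q^2>0$, the other fields are
\begin{align}
\dd s^2&=\frac{R^2}{\Delta}\,\dd r^2+R^2\gamma-\frac{q^2}{R^2}\,\xi^2\,, \label{metric}\\
\F&=\frac12(\kappa C+q_0G)\star\xi-\dd\Big(\frac{q\re\X}{R^2}\,\xi\Big)\,. \label{flux}
\end{align}
Here $\gamma$ is a Lorentzian three-metric with Hodge operator $\star$ and Einstein tensor $\Ein$, and $\xi$ is a nowhere vanishing Killing one-form of $\gamma$, with norm $\ve\in\{-1,0,1\}$, such that
\begin{equation}
\dd\xi=2n\star\xi\,,\qquad \Ein=n^2\gamma+\kappa^2\,\xi\otimes\xi\,,\qquad n=\tfrac12\langle G,C\rangle\,. \label{slice}
\end{equation}
These conditions determine $(\gamma,\xi)$ locally. The solutions are \eqref{model1} and \eqref{model0}.
\end{itemize}
{\it Conversely, all these configurations solve the field equations. They preserve exactly one half of the supersymmetry unless they are an AdS$_4$ vacuum.}

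Many members of class II are known. They include the electric solutions of Romans \cite{Romans} and Sabra \cite{Sabra}, the NUT-charged solutions of \cite{AMO}, and the rotating near-horizon geometries of \cite{HKT,FGIMS,FIMS}. Stabilization equations with a linear right-hand side were found within particular ans\"atze in \cite{Sabra,BCL,HKT}. The three-geometries \eqref{slice} are also known, as the maximally supersymmetric backgrounds of three-dimensional $(2,0)$ supergravity \cite{CDFK,KLRST,DM}. Our contribution is the proof that classes I and II are exhaustive, together with one formula that holds for every prepotential and every causal type of $\xi$.

The method is to treat the two spinors on an equal footing. We use the familiar fact that bilinear Killing vectors act on Killing spinors by the spinorial Lie derivative (see e.g.\ \cite{JMF}). For two spinors this action turns out to be encoded in a constant Hermitian $2\times2$ matrix. The resulting algebraic constraints make the Killing spinor equations directly integrable.

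Section 2 derives these constraints and shows that there are two cases. They are solved in sections 3 and 4, and section 4 also computes $G_0$. Section 5 makes the solutions explicit and compares them with the literature, and section 6 contains some final remarks. Conventions and two computations are collected in the appendices.

\section{Pairs of Killing spinors in 4D}

\subsection{The gauged theory}

The scalars $z^j$ parametrize a special K\"ahler manifold with positive definite metric ${\cal K}_{j\bar k}$. The section $\V$ and its covariant derivatives $U_j$ obey
\begin{equation}
\langle\V,\bar\V\rangle=i\,,\qquad \langle U_j,\bar U_{\bar k}\rangle=-i{\cal K}_{j\bar k}\,,\qquad \dd\V+i\Q\V=U_j\dd z^j\,, \label{special}
\end{equation}
where $\Q$ is the K\"ahler connection. The vectors $\V,U_j,\bar\V,\bar U_{\bar k}$ form a basis, and their other symplectic products vanish. Put $W_j=\langle G,U_j\rangle$, $\bar W^j={\cal K}^{j\bar k}\bar W_{\bar k}$ and $|DW|^2=W_j\bar W^j$. Expanding $G$ in this basis gives
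\begin{equation}
G=2\im\big(\bar W\V-\bar W^jU_j\big)\,. \label{Gexp}
\end{equation}
Since $G\neq0$, the quantities $W$ and $\bar W^j$ never all vanish at the same point.

We represent a vector $X$ by a $2\times2$ matrix, a two-form $F$ by a traceless matrix $\phi(F)$, and a Dirac spinor by its chiral parts $(\psi,\chi)$; see appendix A. For any $2\times2$ matrix $\Lambda$, we write $\hat\Lambda=\tr\Lambda-\Lambda$ for its adjugate and $\Lambda_0$ for its traceless part. The real symplectic vector $\F$ contains the field strengths and their duals, so it satisfies $\langle\phi(\F),\bar\V\rangle=\langle\phi(\F),U_j\rangle=0$. The Maxwell equations and Bianchi identities read $\dd\F=0$, and the gravitini couple to a potential $A$ with $\dd A=\langle G,\F\rangle$. Define
\begin{equation}
N=\tfrac12\langle G-\phi(\F),\V\rangle\,,\qquad M^j={\cal K}^{j\bar k}\langle G-\phi(\F),\bar U_{\bar k}\rangle\,.
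\end{equation}
Equivalently,
\begin{equation}
\tr N=W\,,\qquad \tr M^j=2\bar W^j\,,\qquad \phi(\F)=-i\big(2N_0\bar\V+M^j_0U_j\big)\,. \label{NM}
\end{equation}
The gravitino and gaugino equations are
\begin{gather}
D_X\psi=-NX\chi\,,\qquad D_X\chi=N^\dagger\hat X\psi\,, \label{grav}\\
(\nabla z^j)\chi=M^j\psi\,,\qquad \psi^\dagger\,\widehat{\nabla z^j}=-\chi^\dagger M^j\,. \label{gaug}
\end{gather}
Here $D=\nabla\pm\frac i2\Q-iA$, with the upper sign on $\psi$, and $\nabla z^j$ is the gradient vector. Up to constant normalizations and phases, these are the standard equations (2.9), (2.10) of \cite{KZ} for the pair $(\epsilon^1,\epsilon_2)$, in symplectically covariant form. Without vector multiplets one can take $W=1/\ell$ and $\Q=0$. Then $N=\frac12(\ell^{-1}+i\phi(\ell\,\dd A))$, and \eqref{grav} is the Killing spinor equation of \cite{CCKMR} with gauge potential $\ell A$.

We work on a contractible spacetime and call a background half-supersymmetric if its Killing spinors form a space of complex dimension two. Taking a basis of this space as columns, we regard $\psi$ and $\chi$ from now on as $2\times2$ matrices. Equations \eqref{grav} and \eqref{gaug} keep their form. A nonzero Killing spinor has no zeros, so the $4\times2$ matrix formed by $\psi$ and $\chi$ has rank two everywhere.

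\subsection{Spinor bilinears}

For a constant Hermitian matrix $H$, set
\begin{equation}
K_H=\psi H\psi^\dagger+\widehat{\chi H\chi^\dagger}\,,\qquad B_H=\psi H\psi^\dagger-\widehat{\chi H\chi^\dagger}\,,\qquad Z=\chi^\dagger\psi\,,
\end{equation}
as well as $p=\psi H\chi^\dagger$ and $\mu=\tr p=\tr HZ$. If $H=cc^\dagger$ with $0\neq c\in\mathbb C^2$, then $K_H$ is the nonzero causal vector of the Killing spinor $(\psi c,\chi c)$, and its norm is $-|c^\dagger Zc|^2$. From \eqref{grav},
\begin{equation}
\nabla_X(\psi H\psi^\dagger)=-NXp^\dagger-pXN^\dagger\,,\qquad
\nabla_X\widehat{\chi H\chi^\dagger}=\hat NX\hat p^\dagger+\hat pX\hat N^\dagger\,.
\end{equation}
As linear maps of $X$, the second is minus the adjoint of the first. Hence $K_H$ is Killing and $B_H^\flat$ is closed. Adding the two expressions, one finds
\begin{equation}
\nabla_XK_H=\lambda X+X\lambda^\dagger\,,\qquad \lambda=\re(\bar W\mu)-\bar Wp-\bar\mu N\,,\qquad\tr\lambda=0\,. \label{lambda}
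\end{equation}

These isometries preserve the other fields. First, \eqref{gaug} gives $\psi^\dagger\widehat{\nabla z^j}\psi+\chi^\dagger(\nabla z^j)\chi=0$, which says that $K_H(z^j)=0$. Next, every matrix $\Lambda$ satisfies
\begin{equation}
\tr\big[H(\psi^\dagger\hat X\Lambda\psi-\chi^\dagger\Lambda X\chi)\big]=\tr(\Lambda_0K_H\hat X)-(\tr\Lambda)\,g(B_H,X)\,.
\end{equation}
The left side is $D_X\mu$ for $\Lambda=N$, and $-2\bar\mu X(z^j)$ for $\Lambda=M^j$. Inserting both into \eqref{NM}, and using \eqref{Fphi} and \eqref{Gexp}, we recover the standard relations
\begin{equation}
\iota_{K_H}\F=\dd\im(\mu\bar\V)-\tfrac12G\,B_H^\flat\,,\qquad \iota_{K_H}\dd A=\dd\im(\bar W\mu)\,. \label{moment}
\end{equation}
Since $\F$ and $B_H^\flat$ are closed, $K_H$ preserves $\F$.

\subsection{A Hermitian form on the Killing spinors}

By the above, the spinorial Lie derivative along $K_H$ maps Killing spinors to Killing spinors once it is combined with the gauge transformation dictated by \eqref{moment}. The combined operator is
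\begin{equation}
\LL_H\psi=\big(D_{K_H}-\lambda-i\im(\bar W\mu)\big)\psi\,,\qquad
\LL_H\chi=\big(D_{K_H}+\lambda^\dagger-i\im(\bar W\mu)\big)\chi\,. \label{Lie}
\end{equation}
Write $Y=\hat Z=\hat\psi\hat\chi^\dagger$, $\delta_\psi=\det\psi$ and $\delta_\chi=\det\chi$. Then
\begin{gather*}
K_H\chi=\psi HZ^\dagger+\delta_\chi\hat\chi^\dagger\hat H\,,\qquad \hat K_H\psi=\chi HZ+\delta_\psi\hat\psi^\dagger\hat H\,,\\
\mu-HZ=Y\hat H\,,\qquad \bar\mu-HZ^\dagger=Y^\dagger\hat H\,.
\end{gather*}
With \eqref{grav} and \eqref{lambda}, the dependence on $H$ therefore factorizes:
\begin{align*}
\LL_H\psi&=\big[N(\psi Y^\dagger-\delta_\chi\hat\chi^\dagger)-\bar W\psi Y\big]\hat H\,,\\
\LL_H\chi&=\big[N^\dagger(\delta_\psi\hat\psi^\dagger-\chi Y)+W\chi Y^\dagger\big]\hat H\,.
\end{align*}
For $H=1$ the columns on the right must be constant combinations of our two Killing spinors. So there is a constant matrix $h$ such that, for all $H$,
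\begin{equation}
\LL_H\psi=i\psi h\hat H\,,\qquad \LL_H\chi=i\chi h\hat H\,. \label{action}
\end{equation}

The matrix $h$ is Hermitian. To see this, put $H'=i(h-h^\dagger)$. The Leibniz rule gives $K_{H'}=[K_1,K_1]=0$. Hence $H'$ cannot have rank one, since $K_{cc^\dagger}\neq0$. Moreover, \eqref{Lie} shows that $\LL_{H'}$ is multiplication by an imaginary scalar, so $h\hat H'$ is a real multiple of the identity. If $H'$ were invertible, $h$ would be a real multiple of $H'$, hence Hermitian, which contradicts $H'\neq0$. Thus $H'=0$.

In terms of $\Theta=\bar WY+ih$, equation \eqref{action} amounts to two algebraic constraints,
\begin{equation}
N(\psi Y^\dagger-\delta_\chi\hat\chi^\dagger)=\psi\Theta\,,\qquad
(Y^\dagger\chi^\dagger-\bar\delta_\psi\hat\psi)N=\Theta\chi^\dagger\,. \label{alg}
\end{equation}

\subsection{Ranks of the chiral parts}

Evaluate $(Y^\dagger\chi^\dagger-\bar\delta_\psi\hat\psi)N(\psi Y^\dagger-\delta_\chi\hat\chi^\dagger)$ with each of the equations \eqref{alg} in turn. This gives $(Y^\dagger Z-|\delta_\psi|^2)\Theta=\Theta(ZY^\dagger-|\delta_\chi|^2)$, that is,
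\begin{equation}
\big(|\delta_\psi|^2-|\delta_\chi|^2\big)\Theta=i\big(Y^\dagger\hat Yh-h\hat YY^\dagger\big)\,. \label{key}
\end{equation}
The right side is anti-Hermitian, and it vanishes exactly when $Y,Y^\dagger,h$ are linearly dependent (appendix A).

Suppose that $W\neq0$ and $|\delta_\psi|\neq|\delta_\chi|$ at some point. Then $\bar WY$ is anti-Hermitian, so $Y^\dagger=e^{i\theta}Y$ for some real $\theta$, and \eqref{key} gives $\Theta=0$. The constraints \eqref{alg} become
\[
(e^{i\theta}\delta_\psi-\delta_\chi)N\hat\chi^\dagger=0\,,\qquad (e^{i\theta}\bar\delta_\chi-\bar\delta_\psi)\hat\psi N=0\,.
\]
Both prefactors are nonzero and one of $\psi,\chi$ is invertible. Hence $N=0$, contrary to $\tr N=W\neq0$.

Suppose instead that $W$ vanishes on an open set. There $W_j\dd z^j=0$, so \eqref{gaug} gives $W_jM^j\psi=0=\chi^\dagger W_jM^j$. The matrix $W_jM^j$ has trace $2|DW|^2\neq0$, and therefore $\delta_\psi=\delta_\chi=0$.

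By continuity we conclude that {\it $|\delta_\psi|=|\delta_\chi|$ everywhere, and $Y,Y^\dagger,h$ are everywhere linearly dependent}. Near each point of a dense open set, either $\psi$ and $\chi$ both have rank one, or they are both invertible and $W\neq0$.

\section{Chiral parts of rank one}

Write $\psi=o\,\mathsf x$ and $\chi=\iota\,\mathsf y$, with nonzero columns $o,\iota$ and linearly independent rows $\mathsf x,\mathsf y$. Reduce the equations \eqref{grav} modulo $o$ and $\iota$ respectively, and separate the coefficients of $\mathsf x$ and $\mathsf y$. It follows that the lines spanned by $o$ and $\iota$ are parallel, and that $N$ is a multiple of $o\iota^\dagger$. In the same way \eqref{gaug} splits into
\begin{equation}
M^jo=0\,,\qquad \iota^\dagger M^j=0\,,\qquad (\nabla z^j)\iota=0\,,\qquad o^\dagger\widehat{\nabla z^j}=0\,. \label{split}
\end{equation}
If $\iota^\dagger o$ vanished, $N$ and all the $M^j$ would be traceless, which \eqref{Gexp} forbids. We can thus choose a Lorentz frame, and rescale $\mathsf x$ and $\mathsf y$, so that $o=\iota=(1,0)^T$. The last two conditions in \eqref{split} then give $\dd z^j=0$, and we take $\V$ constant. Furthermore $N={\rm diag}(W,0)$ and $M^j={\rm diag}(0,2\bar W^j)$. By \eqref{NM} this means
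\begin{equation}
\F=\re\big(\bar W^jU_j-W\bar\V\big)\,e^1\wedge e^2+\im\big(\bar W^jU_j-W\bar\V\big)\,e^0\wedge e^3\,. \label{prodflux}
\end{equation}

Since both spinor lines are parallel, the only nonzero components of the spin connection are $\omega^{03}$ and $\omega^{12}$. Spacetime is therefore locally a product of two surfaces, and \eqref{prodflux} is closed. What is left of \eqref{grav} is
\begin{align*}
\dd\mathsf x+\big(\tfrac12\omega^{03}+\tfrac i2\omega^{12}-iA\big)\mathsf x+W(e^0+e^3)\,\mathsf y&=0\,,\\
\dd\mathsf y+\big(-\tfrac12\omega^{03}+\tfrac i2\omega^{12}-iA\big)\mathsf y-\bar W(e^0-e^3)\,\mathsf x&=0\,.
\end{align*}
This system has two independent solutions if and only if its connection is flat. The off-diagonal part of the curvature vanishes because there is no torsion. The diagonal part vanishes when
\begin{equation}
\dd\omega^{03}=-4|W|^2e^0\wedge e^3\,,\qquad \dd\omega^{12}=2\,\dd A=2\big(|DW|^2-|W|^2\big)e^1\wedge e^2\,.
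\end{equation}
Hence {\it the rank one case gives class I, and every member of class I has two Killing spinors}. The case $W=0$ is included and gives $\mathbb R^{1,1}\times S^2$.

In this class \eqref{alg} yields $\hat h=i(\bar WZ-WZ^\dagger)$ with $Z=\mathsf y^\dagger\mathsf x$. So $h$ is indefinite if $W\neq0$, and zero if $W=0$.

\section{Chiral parts of rank two}

\subsection{Conditions from the Killing spinor equations}

Now let $\rho=|\delta_\psi|=|\delta_\chi|$ and $W=W_1+iW_2$ be nonzero. In this section $W_1,W_2$ always denote the real and imaginary parts of $W$. The matrix $u=\psi\chi^{-1}$ is a complex vector with the K\"ahler weight of $\V$, and $|\det u|=1$. We fix the phase of $\V$ by requiring $\det u=-1$. Then
\begin{equation}
u=-(b+ia)\,,\qquad g(b,b)-g(a,a)=1\,,\qquad g(a,b)=0\,, \label{ab}
\end{equation}
with real vectors $a,b$. The gravitino equations are equivalent to
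\begin{equation}
\nabla_Xu+i\Q(X)u=-NX-uN^\dagger\hat Xu\,,\qquad D_X\psi=-NXu^{-1}\psi\,. \label{ric}
\end{equation}
Introduce the real vector $\eta=\psi h\psi^\dagger/\rho^2$. Since $\psi Y\psi^\dagger=-\rho^2u^\dagger$, the vectors $a,b,\eta$ are linearly dependent. Multiplying the first constraint \eqref{alg} by $\psi^\dagger/\rho^2$ gives
\begin{equation}
2Nb=\rho^{-2}\psi\Theta\psi^\dagger=\bar W(b-ia)+i\eta\,. \label{Nb}
\end{equation}

The vector $b$ cannot vanish on an open set. If it did, then $\Theta=0$ and $\bar WZ$ would be constant, so that $D_XZ$ would be a multiple of $Z$. In a frame with $a=\pm1$ we have $Z=\mp i\chi^\dagger\chi$ and $D_XZ=\chi^\dagger(\hat XN-NX)\chi$. For $X=\sigma_1$ this requires $\sigma_1N+N\sigma_1=W\sigma_1+\tr(\sigma_1N)$ to be a multiple of the identity, contrary to $W\neq0$.

We may therefore assume $b\neq0$. By \eqref{ab} it is spacelike, so $b=\beta\nu$ with $\nu$ a unit vector, $\beta>0$ and $g(a,a)=\beta^2-1$. For $X\perp\nu$ put $\ul X=iX\nu^{-1}$. These matrices generate the Clifford algebra of $\nu^\perp$,
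\begin{equation}
\ul X\,\ul{X'}=g(X,X')+\ul{X\times X'}\,, \label{cliff}
\end{equation}
and $\times$ is a real cross product. Define
\[
L=-u\nu^{-1}=\beta+\ul a\,,\qquad L^{-1}=\beta-\ul a\,,\qquad m=\eta_\perp-2W_1a\,,
\]
where $\eta_\perp$ is the part of $\eta$ orthogonal to $\nu$. The linear dependence of $a,b,\eta$ and equation \eqref{Nb} now say
\begin{equation}
a\wedge m=0\,,\qquad g(\eta,\nu)=2\beta W_2\,,\qquad 2\beta N=WL+\ul m\,. \label{N}
\end{equation}
In particular $L$, $\ul m$ and $N$ commute with each other and with $N^*:=\nu N^\dagger\nu^{-1}=(\bar WL^{-1}-\ul m)/2\beta$.

Let $SX=\nabla_X\nu$, and let $\nt$ be the connection induced on $\nu^\perp$. For $X=X_\nu\nu+X_\perp$, the first equation \eqref{ric}, multiplied on the right by $-\nu^{-1}$, reads
\begin{multline}
X(\beta)+\ul{\nt_Xa}-i\big[\beta\,\ul{SX}+g(a,SX)-\Q(X)L\big]\\
=N(X_\nu-i\ul{X_\perp})-N^*L(X_\nu+i\ul{X_\perp})L\,. \label{ric2}
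\end{multline}
We have $1+L^2=2\beta L$, and $L\ul XL=\ul X+2g(a,X)L$ for $X\perp\nu$. So the right side equals
\begin{align*}
&\ul mL+\frac{iW_2}{\beta}L &&\text{for }X=\nu\,,\\
&\frac{W_2}{\beta}\,\ul{a\times X}-i\Big[W_1\ul X+\frac{g(a,X)}{\beta}(W_1-\ul mL)\Big] &&\text{for }X\perp\nu\,.
\end{align*}
The bracket on the left of \eqref{ric2} determines $SX$ and $\Q(X)$ uniquely, because $\beta^2-g(a,a)=1$. Comparing the real and imaginary parts of the Clifford components, we find that \eqref{ric2} is equivalent to the following system, where $X\perp\nu$:
\begin{align}
\nu(\beta)&=g(a,m)\,, & X(\beta)&=0\,, \label{s1}\\
\nt_\nu a&=\beta m\,, & \nt_Xa&=\beta^{-1}W_2\,a\times X\,, \label{s2}\\
S\nu&=0\,, & \beta SX&=W_1X-g(a,X)m\,, \label{s3}\\
\Q(\nu)&=\beta^{-1}W_2\,, & \Q(X)&=0\,. \label{s4}
\end{align}
As $a\wedge m=0$, the operator $S$ is symmetric. Thus $\nu^\flat=\dd s$ locally, and $\beta=\beta(s)$.

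\subsection{The scalar fields}

The gaugino equations are equivalent to $M^j=(\nabla z^j)u^{-1}$ and $u^\dagger\widehat{\nabla z^j}u=-\nabla z^j$. If $v$ is the part of $\nabla z^j$ orthogonal to $\nu$, the second condition says
\[
0=\ul vL+L\ul v=2\beta\ul v+2g(a,v)\,,
\]
so $v=0$. The first becomes $M^j=-\nu(z^j)L^{-1}$. Taking its trace, we see that \eqref{gaug} is equivalent to
\begin{equation}
z^j=z^j(s)\,,\qquad \beta\,\frac{\dd z^j}{\dd s}=-\bar W^j\,,\qquad \beta M^j=\bar W^jL^{-1}\,. \label{flow}
\end{equation}

By \eqref{special} and \eqref{s4}, $\V$ and $W$ also depend on $s$ alone. Define $R(s)>0$ and a coordinate $r$ by
\begin{equation}
\dd\ln R=\frac{W_1}{\beta}\,\dd s\,,\qquad \dd r=\frac R\beta\,\dd s\,,
\end{equation}
and denote $\partial_r$ by a dot, so that $\dot R=W_1$. For $\X=R\V$, equations \eqref{special}, \eqref{s4} and \eqref{flow} combine into
\begin{equation}
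\dot\X=\bar W\V-\bar W^jU_j\,. \label{Xdot}
\end{equation}
Comparison with \eqref{Gexp} gives $2\im\dot\X=G$, which integrates to \eqref{stab}. The symplectic product of \eqref{stab} with $G$ then yields
\begin{equation}
RW_2=\tfrac12\langle G,C\rangle=n\,. \label{nconst}
\end{equation}

\subsection{Geometry of spacetime}

We identify the level sets of $r$ with a fixed three-manifold $\Sigma$ by the flow of $\nu$. From \eqref{s2} and \eqref{s3},
\begin{equation}
\beta\,{\cal L}_\nu a^\flat=m^\flat+W_1a^\flat\,. \label{La}
\end{equation}
The $r$-dependent one-form $\alpha=Ra^\flat$ on $\Sigma$ therefore obeys $\dot\alpha=\eta_\perp^\flat$. Next define
\begin{equation}
JX=X+\frac{g(a,X)}{1+\beta}\,a\,,\qquad E(X)=\frac{JX}{R}\,,\qquad \gamma(X,X')=g\big(E(X),E(X')\big)\,.
\end{equation}
Then $R^2\gamma=g|_{\nu^\perp}+a^\flat\otimes a^\flat$. We check in appendix B that $E(X)$ is parallel along $\nu$ for every vector field $X$ on $\Sigma$. Hence $\gamma$ is independent of $r$, and
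\begin{equation}
g=\frac{\beta^2}{R^2}\,\dd r^2+R^2\gamma-\frac{\alpha^2}{R^2}\,. \label{gprov}
\end{equation}
We also check there that the Levi-Civita connection of $\gamma$ is given by
\begin{equation}
\begin{gathered}
E(\nabla^\gamma_XX')=\nt_XE(X')+2\Omega(X)\times E(X')\,,\\
\Omega(X)=-\frac{W_2}{2\beta}\Big[(\beta-1)X-\frac{2+\beta}{1+\beta}\,g(a,X)a\Big]\,.
\end{gathered} \label{LC}
\end{equation}

We use the isometry $E$ to transfer the cross product and Clifford multiplication to $(\Sigma,\gamma)$. There we identify vectors with one-forms and set $(\star\alpha)(X,X')=\gamma(\alpha,X\times X')$. If $v\perp\nu$ and $v\wedge a=0$, then $Jv=\beta v$. Consequently $E$ maps the $\gamma$-dual of $v^\flat$ to $Rv/\beta$, and
\begin{equation}
(\star v^\flat)(X,X')=\frac{g(v,X\times X')}{R\beta}\,,\qquad \gamma(v^\flat,v^\flat)=\frac{R^2}{\beta^2}\,g(v,v)\,, \label{dual}
\end{equation}
where the right-hand sides refer to the metric and cross product of $\nu^\perp$. Now \eqref{s2} gives $\nt_Xa+2\Omega(X)\times a=W_2\,a\times X$. By \eqref{nconst} this becomes, on $(\Sigma,\gamma)$ and for every $r$,
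\begin{equation}
\nabla^\gamma_X\alpha=n\,\alpha\times X\,. \label{dalpha}
\end{equation}
This equation says precisely that $\alpha$ is Killing and $\dd\alpha=2n\star\alpha$ on $\Sigma$.

\subsection{The field strengths}

Inserting \eqref{N}, \eqref{flow} and \eqref{Xdot} into \eqref{NM}, we obtain
\begin{equation}
i\beta\,\phi(\F)=\bar\V\,\ul m+\big(\dot\X+2i\im(W\bar\V)\big)\ul a\,. \label{phiF}
\end{equation}
In terms of the electric and magnetic parts defined in \eqref{EB}, this reads
\[
\beta{\cal E}=-\re\V\,m-\re\dot\X\,a\,,\qquad \beta{\cal B}=-\im\V\,\eta_\perp+\big(\tfrac12G+2W_2\re\V\big)a\,.
\]
Consider $\F+\dd(\re\V\,a^\flat)$. Its contraction with $\nu$ vanishes by \eqref{La}, and its remaining components follow from \eqref{s2} and \eqref{dual}:
\begin{equation}
\F+\dd(\re\V\,a^\flat)=\tfrac12\star\big[(rG+C)\dot\alpha-G\alpha\big]\,. \label{F0}
\end{equation}
The left side is closed, so the right side does not depend on $r$. This means $(rG+C)\ddot\alpha=0$. As $rG+C=2R\im\V\neq0$, the one-form $\alpha$ is affine in $r$.

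Its two coefficients solve \eqref{dalpha}, and they are pointwise dependent because $a\wedge\eta_\perp=0$. A solution of \eqref{dalpha} has constant norm and is determined by its value at one point. Hence
\begin{equation}
\alpha=(\kappa r-q_0)\,\xi=q\,\xi\,,\qquad \eta_\perp^\flat=\kappa\,\xi\,,\qquad \nabla^\gamma_X\xi=n\,\xi\times X\,, \label{xi}
\end{equation}
with constants $\kappa,q_0$ and a nowhere vanishing $\xi$, whose norm we scale to $\ve\in\{-1,0,1\}$. If $\alpha$ vanishes identically, we put $\kappa=q_0=0$, and $\xi$ drops out of the fields.

The second equation \eqref{dual} with $v=a$ gives $\beta^2=R^4/\Delta$. So \eqref{gprov} and \eqref{F0} are the metric \eqref{metric} and the flux \eqref{flux}. Contracting the flux with $G$ shows that we can take
\begin{equation}
A=\frac12m^\flat=\Big(\frac\kappa2-\frac{q\dot R}{R}\Big)\xi\,. \label{A}
\end{equation}

\subsection{The Killing spinors}

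It remains to impose the second equation \eqref{ric}. Its component along $\nu$ is
\[
\nabla_\nu\psi=\tfrac12\big[\nu\big(\ln(R/\beta)\big)+\ul m\big]\psi\,.
\]
The matrix $l=(1+L)/\sqrt{2+2\beta}$ squares to $L$, and $\nabla_\nu l=\frac12\ul m\,l$ by \eqref{s1} and \eqref{s2}. The solution is therefore
\begin{equation}
\psi=\sqrt{R/\beta}\;l\,\zeta\,,\qquad \chi=-\sqrt{R/\beta}\;\nu^{-1}l^{-1}\zeta\,, \label{spinors}
\end{equation}
with $\nabla_\nu\zeta=0$. In other words, the columns of $\zeta$ are spinors on $(\Sigma,\gamma)$. In appendix B we show that the other components of \eqref{ric} reduce to the $r$-independent equation
\begin{equation}
\nabla^\gamma_X\zeta=P(X)\cdot\zeta\,,\qquad P(X)=\tfrac12\big(nX-i\kappa\,\xi\times X\big)\,. \label{kse3}
\end{equation}

An invertible solution exists if and only if this connection is flat. Put $V=X\times X'$. The spinor curvature of a Lorentzian three-manifold, evaluated on $X,X'$, is Clifford multiplication by $-\frac12\Ein(V)$. From \eqref{xi} and \eqref{cross},
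\begin{align*}
(\nabla^\gamma_XP)(X')-(\nabla^\gamma_{X'}P)(X)&=-\tfrac i2\kappa n\,\xi\times V\,,\\
[P(X),P(X')]&=\tfrac12n^2V-\tfrac i2\kappa n\,\xi\times V+\tfrac12\kappa^2\gamma(\xi,V)\xi\,.
\end{align*}
Flatness requires the spinor curvature to equal the first line minus the second. This is the condition $\Ein=n^2\gamma+\kappa^2\xi\otimes\xi$ of \eqref{slice}. In the case $\alpha\equiv0$ it says that $\gamma$ has constant curvature $-n^2$, and such a metric does carry a solution $\xi$ of \eqref{slice}. We have shown that {\it every rank two background belongs to class II}.

\subsection{Sufficiency}

Conversely, start from the data of class II. The vector
\[
\dot\X=\big(\dot R-iR\,\Q(\partial_r)\big)\V+R\dot z^jU_j
\]
has the same imaginary part as $\bar W\V-\bar W^jU_j$. The span of $\V$ and the $U_j$ contains no nonzero real vector, so \eqref{Xdot} holds. Define
\[
\beta=\frac{R^2}{\sqrt\Delta}\,,\qquad \nu=\frac R\beta\,\partial_r\,,\qquad a^\flat=\frac qR\,\xi\,,\qquad m^\flat=\kappa\xi-2W_1a^\flat\,.
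\]
The components of \eqref{Xdot} give $\dot R=W_1$, equation \eqref{s4} and the scalar flow in \eqref{flow}. The metric \eqref{metric} gives $g(a,a)=\beta^2-1$.

Differentiating $a^\flat$ and the metric with respect to $r$ yields \eqref{La} and \eqref{s3}, and these imply the first equation \eqref{s2}. On each level set, $a$ is a constant multiple of the Killing vector $\gamma$-dual to $\xi$, which also preserves the induced metric. So $\nt a^\flat=\frac12\dd a^\flat=n\star a^\flat$ there, which is the second equation \eqref{s2}. Equation \eqref{s1} follows from $\beta^2=1+g(a,a)$.

The flux \eqref{flux} is closed because $\xi$ is Killing. It equals \eqref{F0}, so it satisfies \eqref{phiF}. It therefore obeys the duality constraints of section 2.1 and reproduces the matrices $N$ and $M^j$ of \eqref{N} and \eqref{flow}. Hence \eqref{spinors} and \eqref{kse3} provide two independent Killing spinors.

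In both classes $Z\neq0$, so near any point some Killing spinor has a timelike vector. For such configurations the Einstein and scalar equations follow from the Killing spinor equations together with the Maxwell equations and Bianchi identities \cite{CKMZ,MO}. All our backgrounds are thus solutions.

Finally, suppose that there are three independent Killing spinors. We use the homogeneity argument of \cite{FH}, which is elementary here. At a given point the spinors can be chosen as $(\psi_0,0)$, $(0,\chi_0)$ and $(\psi_1,\chi_1)$. Up to an exchange of chiralities, $\psi_0$ and $\psi_1$ are independent. The bilinear $\psi_0\psi_0^\dagger$ and the real and imaginary parts of $\psi_0\psi_1^\dagger$ span the hyperplane orthogonal to $\psi_0\psi_0^\dagger$. The vector of the third spinor is transverse to it.

All these vectors annihilate the scalars, which are therefore constant. Then \eqref{gaug} gives $M^j=0$, and \eqref{grav} reduces to the equation of the minimal theory with $\ell=1/|W|$. In that theory three Killing spinors imply that the solution is locally AdS$_4$ without flux \cite{GGS,CK}. This completes the proof of the statements in the introduction.

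\subsection{Time-dependence of the second Killing spinor}

We have $\det h=-\rho^2g(\eta,\eta)$ and $\rho=R|\det\zeta|/\beta$. Equations \eqref{N}, \eqref{nconst} and \eqref{dual} then give
\begin{equation}
\det h=k\,|\det\zeta|^2\,,\qquad k:=-\ve\kappa^2-4n^2\,. \label{k}
\end{equation}
Also, $h=0$ exactly when $n=\kappa=0$. For $k\neq0$ the matrices $ih\hat H$ in \eqref{action} fill out the unitary algebra of $h$. The Killing spinors accordingly generate $su(2|1)$ if $k>0$, and $su(1,1|1)$ if $k<0$.

In \cite{CCKMR,KZ} one selects a timelike Killing spinor $(\psi c,\chi c)$ and uses its vector as $\partial_t$. The frame and gauge are chosen so that this spinor and all fields are independent of $t$. Up to normalization, $\partial_t$ then acts on Killing spinors as $\LL_{cc^\dagger}$. By \eqref{action} this operator annihilates $c$, and its other eigenvalue is
\begin{equation}
G_0=i\,c^\dagger\hat hc\,.
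\end{equation}
Thus $G_0$ is always imaginary, and it vanishes for some $c\neq0$ if and only if $\det h\leq0$. In particular, {\it the half-supersymmetric backgrounds with $\ve=-1$ and $\kappa^2>4n^2$ have $G_0\neq0$ for every choice of the first Killing spinor}. No change of coordinates or of spinor basis brings them into the class $G_0=0$.

\section{Half-supersymmetric examples}

\subsection{The three-dimensional slices}

Consider the four-dimensional bundle of oriented orthonormal frames of $\gamma$ in which $\xi$ has fixed components. Equation \eqref{xi} expresses two of the three connection forms through the coframe, with constant coefficients. By \eqref{slice} the curvature components are constant as well. The coframe and the third connection form thus obey Maurer--Cartan equations that depend only on $n$, $\kappa^2$ and $\ve$. Hence $(\gamma,\xi)$ is locally unique, and it is homogeneous with four symmetries.

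For $\ve=\pm1$ the solution is
\begin{equation}
\gamma=\ve\,\xi^2+\dd s_k^2\,,\qquad \xi=\dd\tau+2n\varpi\,. \label{model1}
\end{equation}
Here $\dd s^2_k$ is a surface with constant curvature $k$ given by \eqref{k}, and with area form $\dd\varpi$. It is Riemannian for $\ve=-1$ and Lorentzian for $\ve=1$. To verify this, note that $\xi$ satisfies \eqref{xi} for a suitable orientation. The Ricci identity then forces $\Ein=n^2\gamma+f\,\xi\otimes\xi$ for some function $f$, and O'Neill's formula for the curvature of the base gives $k=-\ve f-4n^2$.

For $\ve=0$ take
\begin{equation}
\gamma=\dd y^2+e^{2ny}\big(2\,\dd x^+\dd x^-+f(y)(\dd x^+)^2\big)\,,\qquad \xi=e^{2ny}\dd x^+\,. \label{model0}
\end{equation}
Then \eqref{slice} reduces to $f''+2nf'=-2\kappa^2e^{2ny}$. It is solved by $f=-\kappa^2e^{2ny}/4n^2$ if $n\neq0$, and by $f=-\kappa^2y^2$ if $n=0$.

\subsection{The minimal theory}

Set $\ell=1$. Class I consists of AdS$_2\times\mathbb H^2$, with curvatures $-4$ and $-2$. In class II a shift of $r$ gives $\X=(r+in)\V_0$, where $\V_0$ is constant and $\langle G,\V_0\rangle=1$. Therefore {\it every other half-supersymmetric solution of minimal gauged supergravity is locally}
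\begin{equation}
\begin{aligned}
\dd s^2&=\frac{(r^2+n^2)\,\dd r^2}{(r^2+n^2)^2-\ve(\kappa r-q_0)^2}+(r^2+n^2)\gamma-\frac{(\kappa r-q_0)^2}{r^2+n^2}\,\xi^2\,,\\
A&=\frac{\kappa(n^2-r^2)+2q_0r}{2(r^2+n^2)}\,\xi\,.
\end{aligned} \label{minimal}
\end{equation}
The flux vanishes only for $q_0=\kappa n=0$. In that case the supercurvature preserves chirality and annihilates the invertible matrices $\psi$ and $\chi$, so the solution is AdS$_4$. The remaining cases are listed in table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
$\ve$ & parameters & $h$ & geometry\\
\hline\hline
$-1$ & $\kappa^2>4n^2$ & definite & spherical RN-Taub-NUT-AdS$_4$ \cite{Romans,AMO}\\
$-1$ & $\kappa^2=4n^2$ & degenerate & planar RN-Taub-NUT-AdS$_4$ \cite{AMO,CCKMR}\\
$-1$ & $\kappa^2<4n^2$ & indefinite & hyperbolic RN-Taub-NUT-AdS$_4$ \cite{AMO}\\
\hline
$+1$ & $(n,\kappa)\neq(0,0)$ & indefinite & fibrations over AdS$_2$, cf.\ \cite{FGIMS}\\
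$+1$ & $n=\kappa=0$ & zero & bubble of nothing \cite{CCKMR}\\
\hline
$0$ & $n=0$ & degenerate & Lobachevski waves \cite{CCKM}\\
$0$ & $n\neq0$ & indefinite & the waves \eqref{wave}\\
\hline
\end{tabular}
\caption{Class II in the minimal theory. RN stands for Reissner--Nordstr\"om.}\label{tab}
\end{table}

The first row is the one in which $G_0$ can never vanish. For $n=0$ it is Romans' solution, whose timelike canonical form was worked out in \cite{KN}.

The null cases give two checks of the derivation. For $\ve=n=0$ and $x=1/r$, the metric \eqref{minimal} becomes
\begin{equation}
\dd s^2=\frac1{x^2}\big(2\,\dd x^+\dd x^-+\dd x^2+\dd y^2+{\cal G}(\dd x^+)^2\big) \label{siklos}
\end{equation}
with ${\cal G}=-q_0^2x^4+2\kappa q_0x^3-\kappa^2(x^2+y^2)$. For $q_0=1$ this is the half-supersymmetric profile of \cite{CCKM,CCKMR}.

For $\ve=0$ and $n=1$, introduce $w=e^{-y}(1+ir)/\sqrt{1+r^2}$, and call its real and imaginary parts $x$ and $y$ from now on. The metric is again \eqref{siklos}, with
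\begin{equation}
{\cal G}=-\frac{\kappa^2}{4|w|^2}-\frac{x^2(\kappa y-q_0x)^2}{|w|^6}\,,\qquad A=\frac12\re\Big(\frac{\kappa+iq_0}{w^2}\Big)\dd x^+\,. \label{wave}
\end{equation}
The function $A_+$ is harmonic, as the Maxwell equations require. Direct differentiation gives
\[
\Big(\partial_x^2+\partial_y^2-\frac2x\partial_x\Big){\cal G}=-\frac{4(\kappa^2+q_0^2)x^2}{|w|^6}=-4x^2\big[(\partial_xA_+)^2+(\partial_yA_+)^2\big]\,,
\]
which is the only nontrivial Einstein equation. These waves are foliated by null warped AdS$_3$ and have superalgebra $su(1,1|1)$. We have not seen them in explicit form elsewhere.

\subsection{Vector multiplets}

For a general prepotential, \eqref{stab} is the usual attractor equation with the charge vector replaced by $rG+C$. Any model whose attractor equations can be solved thus yields all its half-supersymmetric backgrounds without further integration. For a symmetric scalar manifold one has $R^4=I_4(rG+C)$, with the quartic invariant $I_4$ normalized as in \cite{HKT}. Then
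\begin{equation}
\Delta=I_4(rG+C)-\ve(\kappa r-q_0)^2
\end{equation}
is a polynomial of degree at most four. For any prepotential and $\ve=\pm1$, the metric can be written as
\begin{equation}
\dd s^2=\ve\frac{\Delta}{R^2}(\dd\tau+2n\varpi)^2+\frac{R^2}{\Delta}\,\dd r^2+R^2\dd s_k^2\,.
\end{equation}
The main subcases are the following.
\begin{itemize}
\item For $\kappa=q_0=0$ the flux vanishes. One obtains domain walls, which are flat if $\langle G,C\rangle=0$ and sliced by AdS$_3$ otherwise; compare \cite{BCL,KZnull}.
\item For $\ve=-1$, $\kappa=1$, $q_0=0$ and electric $G$ and $C$, one recovers the solutions of \cite{Sabra}. Allowing any $C$ with $|\langle G,C\rangle|<|\kappa|$ adds magnetic and NUT charge. By section 4.7 this gives all backgrounds with superalgebra $su(2|1)$.
\item For $\ve=1$ and $k<0$ the base is AdS$_2$. This branch contains the rotating half-supersymmetric horizons and spindles of \cite{HKT,FIMS}, and gives their local form for an arbitrary prepotential.
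\item For $\ve=0$ one finds charged waves on the domain walls of the first item.
\end{itemize}

\section{Final remarks}

We have obtained the local form of all half-supersymmetric backgrounds of ${\cal N}=2$, $D=4$ supergravity with Fayet--Iliopoulos gauging. The main step was the factorization \eqref{action}, which turns the closure of the Killing superalgebra into the algebraic constraints \eqref{alg}. No isometry was assumed. The symmetries of the solutions, and the linear dependence of $\im\X$ and $q$ on $r$, are consequences of supersymmetry and $\dd\F=0$.

The classification is local. In a given model one must still find the range of $r$ on which \eqref{stab} has a solution in the scalar manifold, and study the zeros of $R$ and $\Delta$. Global identifications can also remove Killing spinors, as they do for the 3/4-supersymmetric quotients of AdS$_4$ \cite{FGS}.

Our argument uses the complex structure on the space of Killing spinors, so it does not cover general hypermultiplet couplings or SU(2) gaugings. It also uses Lorentzian signature, for instance to show that $b$ is spacelike. We leave these extensions open.

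\appendix

\section{Spinors and matrices}

The signature is $(-+++)$. A vector is represented by $X=X^a\sigma_a$, where $\sigma_0=1$ and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Real vectors are Hermitian. The adjugate reverses products, commutes with $\dagger$ and satisfies $\Lambda\hat\Lambda=\det\Lambda$. One has
\[
g(X,X)=-\det X\,,\qquad X\hat X'+X'\hat X=\hat XX'+\hat X'X=\tr(X\hat X')=-2g(X,X')\,.
\]
The metric adjoint of $X\mapsto\Lambda X\Lambda'$ is $X\mapsto\hat\Lambda X\hat\Lambda'$.

Clifford multiplication is $X\cdot(\psi,\chi)=(X\chi,-\hat X\psi)$. A Lorentz generator is a traceless matrix $\lambda$, which acts as $\lambda\psi$, $-\lambda^\dagger\chi$ and $\lambda X+X\lambda^\dagger$. For a real two-form we put
\begin{equation}
\phi(F)=-\tfrac12F^{ab}\sigma_a\hat\sigma_b\,,\qquad\text{so that}\qquad F(X,X')=\tfrac12\re\tr\big(\phi(F)X\hat X'\big)\,. \label{Fphi}
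\end{equation}

The trilinear map $T(X_1,X_2,X_3)=X_1\hat X_2X_3-X_3\hat X_2X_1$ is alternating. On three distinct $\sigma_a$ it equals $\pm2i$ times the fourth, so it vanishes exactly on linearly dependent triples. Moreover $T(X_1,X_2,X_3)^\dagger=-T(X_1^\dagger,X_2^\dagger,X_3^\dagger)$. Hence $T(Y^\dagger,Y,h)$ is Hermitian, as used in \eqref{key}.

For a unit spacelike vector $\nu$ one has $\nu^{-1}=-\hat\nu$ and, for real $X$,
\[
X\nu^{-1}=X_\nu-i\ul{X_\perp}\,,\qquad \nu\hat X=-X_\nu-i\ul{X_\perp}\,,\qquad \nu\,\ul{X_\perp}^{\,\dagger}\nu^{-1}=-\ul{X_\perp}\,.
\]
In a frame with $\nu=e_3$ we find $\ul{e_0}=i\sigma_3$, $\ul{e_1}=\sigma_2$ and $\ul{e_2}=-\sigma_1$. Thus \eqref{cliff} holds with $e_1\times e_2=e_0$, and this relates the orientation of $\Sigma$ to that of spacetime. The form $g(X_1,X_2\times X_3)$ is alternating, and
\begin{equation}
X_1\times(X_2\times X_3)=g(X_1,X_2)X_3-g(X_1,X_3)X_2\,. \label{cross}
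\end{equation}
A real two-form decomposes as
\begin{equation}
\phi(F)=i\ul{\cal E}+\ul{\cal B}\,,\qquad \iota_\nu F={\cal E}^\flat\,,\qquad F(X,X')=-g({\cal B},X\times X')\quad(X,X'\perp\nu)\,. \label{EB}
\end{equation}
Finally, the Gauss formula for spinors reads $\nabla_X\psi=\nt_X\psi-\frac i2\ul{SX}\psi$.

\section{Reduction to three dimensions}

Let $X$ be a vector field on $\Sigma$, so that $\nabla_\nu X=SX$. Since $a\wedge m=0$, we have $g(m,X)a=g(a,X)m$ and $g(a,m)a=(\beta^2-1)m$. Equations \eqref{s1}--\eqref{s3} and \eqref{La} then give
\[
\nabla_\nu(JX)=\frac{W_1}{\beta}JX+g(a,X)\Big[-\frac1\beta+\frac1{\beta(1+\beta)}+\frac{\beta}{1+\beta}-\frac{\beta-1}{1+\beta}\Big]m=\frac{W_1}{\beta}JX\,.
\]
Hence $E(X)=JX/R$ is parallel along $\nu$.

The connection \eqref{LC} is metric, so we only need to check that it has no torsion. Put $V=X\times X'$ and
\[
\Pi=g(a,X)\,a\times X'-g(a,X')\,a\times X=(\beta^2-1)V-g(a,V)a\,,
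\]
where the second equality follows from \eqref{cross}. Then
\begin{align*}
(\nt_XJ)X'-(\nt_{X'}J)X&=\frac{W_2}{\beta(1+\beta)}\big[2g(a,V)a-\Pi\big]\,,\\
2\Omega(X)\times JX'-2\Omega(X')\times JX&=\frac{W_2}{\beta(1+\beta)}\big[3\Pi-2(\beta^2-1)V\big]\,.
\end{align*}
The sum vanishes, as required.

For $X\perp\nu$, in the gauge \eqref{A}, the second equation \eqref{ric} is
\[
\nt_X\psi+\frac{i}{2\beta}\Big[(WL+\ul m)\ul XL^{-1}-W_1\ul X+g(a,X)\ul m-\beta g(m,X)\Big]\psi=0\,.
\]
Substituting \eqref{spinors} and multiplying by $l^{-1}$ turns this into
\begin{multline}
\nt_X\zeta+l^{-1}(\nt_Xl)\zeta+\frac{i}{2\beta}\Big[W\,l\ul Xl^{-1}-W_1\,l^{-1}\ul Xl\\
+\ul m\,l^{-1}\ul Xl^{-1}+g(a,X)\ul m-\beta g(m,X)\Big]\zeta=0\,. \label{tang}
\end{multline}
From $l^{\pm1}=(1+\beta\pm\ul a)/\sqrt{2+2\beta}$ and \eqref{s2} one obtains
\begin{align*}
l^{\pm1}\ul Xl^{\mp1}&=\beta\ul X\pm\ul{a\times X}-\frac{g(a,X)}{1+\beta}\ul a\,,\qquad l^{-1}\ul Xl^{-1}=\ul{JX}-g(a,X)\,,\\
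l^{-1}\nt_Xl&=\frac{W_2}{2\beta}\Big[\ul{a\times X}-(\beta-1)\ul X+\frac{g(a,X)}{1+\beta}\ul a\Big]\,.
\end{align*}
Inside the bracket of \eqref{tang}, the terms containing $W_1$ add up to $2W_1\ul{a\times X}$, and those containing $m$ add up to $\ul{m\times X}$. Together they give $\ul{\eta_\perp\times X}$. The terms of \eqref{tang} containing $W_2$ combine into $\ul{\Omega(X)}-\frac12W_2\ul{JX}$. We arrive at
\[
\big(\nt_X+\ul{\Omega(X)}\big)\zeta=\Big[\frac{W_2}{2}\ul{JX}-\frac{i}{2\beta}\ul{\eta_\perp\times X}\Big]\zeta\,.
\]
By \eqref{LC} the left side is $\nabla^\gamma_X\zeta$. On the right, $W_2JX=nE(X)$ and $\beta^{-1}\eta_\perp\times X=\kappa E(\xi)\times E(X)$. This is \eqref{kse3}.

\begin{thebibliography}{99}
\bibitem{Tod} K.~P.~Tod, Phys.\ Lett.\ B {\bf 121} (1983) 241.
\bibitem{GGHPR} J.~P.~Gauntlett, J.~B.~Gutowski, C.~M.~Hull, S.~Pakis and H.~S.~Reall, hep-th/0209114.
\bibitem{GGP} J.~Gillard, U.~Gran and G.~Papadopoulos, hep-th/0410155.
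\bibitem{CK} M.~M.~Caldarelli and D.~Klemm, hep-th/0307022.
\bibitem{CCKM} S.~L.~Cacciatori, M.~M.~Caldarelli, D.~Klemm and D.~S.~Mansi, hep-th/0406238.
\bibitem{GGS} J.~Grover, J.~B.~Gutowski and W.~A.~Sabra, hep-th/0610128.
\bibitem{CCKMR} S.~L.~Cacciatori, M.~M.~Caldarelli, D.~Klemm, D.~S.~Mansi and D.~Roest, {\it Geometry of four-dimensional Killing spinors}, JHEP {\bf 07} (2007) 046, arXiv:0704.0247.
\bibitem{CKMZ} S.~L.~Cacciatori, D.~Klemm, D.~S.~Mansi and E.~Zorzan, arXiv:0804.0009.
\bibitem{KZnull} D.~Klemm and E.~Zorzan, arXiv:0902.4186.
\bibitem{KZ} D.~Klemm and E.~Zorzan, {\it The timelike half-supersymmetric backgrounds of ${\cal N}=2$, $D=4$ supergravity with Fayet-Iliopoulos gauging}, arXiv:1003.2974.
\bibitem{Romans} L.~J.~Romans, Nucl.\ Phys.\ B {\bf 383} (1992) 395.
\bibitem{Sabra} W.~A.~Sabra, hep-th/9903143.
\bibitem{AMO} N.~Alonso-Alberca, P.~Meessen and T.~Ort\'{\i}n, hep-th/0003071.
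\bibitem{HKT} K.~Hristov, S.~Katmadas and C.~Toldo, arXiv:1811.00292 and arXiv:1907.05192.
\bibitem{FGIMS} P.~Ferrero, J.~P.~Gauntlett, J.~M.~P\'erez Ipi\~na, D.~Martelli and J.~Sparks, arXiv:2012.08530.
\bibitem{FIMS} P.~Ferrero, M.~Inglese, D.~Martelli and J.~Sparks, arXiv:2109.14625.
\bibitem{BCL} K.~Behrndt, G.~Lopes Cardoso and D.~L\"ust, hep-th/0102128.
\bibitem{CDFK} C.~Closset, T.~T.~Dumitrescu, G.~Festuccia and Z.~Komargodski, arXiv:1212.3388.
\bibitem{KLRST} S.~M.~Kuzenko, U.~Lindstr\"om, M.~Ro\v{c}ek, I.~Sachs and G.~Tartaglino-Mazzucchelli, arXiv:1312.4267.
\bibitem{DM} N.~S.~Deger and G.~Moutsopoulos, arXiv:1602.07263.
\bibitem{JMF} J.~M.~Figueroa-O'Farrill, hep-th/9902066.
\bibitem{MO} P.~Meessen and T.~Ort\'{\i}n, arXiv:1204.0493.
\bibitem{FH} J.~Figueroa-O'Farrill and N.~Hustler, arXiv:1208.0553.
\bibitem{KN} D.~Klemm and M.~Nozawa, arXiv:1303.3119.
\bibitem{FGS} J.~Figueroa-O'Farrill, J.~Gutowski and W.~Sabra, arXiv:0705.2778.
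\end{thebibliography}

\end{document}
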